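\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ent}{\mathbb{Z}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rtn}{\mathbb{R}^{2n}}
\newcommand{\sw}{\mathcal{S}(\rn)}
\newcommand{\swz}{\mathcal{S}_0(\rn)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\norm}[2]{\left\|#1\right\|_{#2}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of weighted Leibniz-type rules]{Coifman--Meyer multipliers: a short proof of the weighted Leibniz-type rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Leibniz-type rules of Naibo and Thomson for Coifman--Meyer multiplier operators in Triebel--Lizorkin and Besov spaces with $A_\infty$ weights, in the full range of parameters. The rules follow from one pointwise estimate, obtained by applying Nikol'skij's inequality to the integrand that defines a Littlewood--Paley piece of the operator. The argument needs no Fourier series expansion of the symbol, no Nikol'skij representation of the spaces and no Fefferman--Stein inequality. The only maximal inequality quoted is Muckenhoupt's scalar theorem.
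\end{abstract}

\maketitle

\section{Introduction}

Fractional Leibniz rules, or Kato--Ponce inequalities, are estimates of the form
\begin{equation}\label{eq:KP}
\norm{D^s(fg)}{L^p}\lesssim \norm{D^sf}{L^{p_1}}\norm{g}{L^{p_2}}+\norm{f}{L^{p_1}}\norm{D^sg}{L^{p_2}},
\end{equation}
where $D^s$ has symbol $|\xi|^s$ and $1/p=1/p_1+1/p_2$. They arose in the study of fluid and dispersive equations (Kato--Ponce~\cite{KP}, Christ--Weinstein~\cite{CW}, Kenig--Ponce--Vega~\cite{KPV}). For $p\le 1$ see Grafakos--Oh~\cite{GO} and Muscalu--Schlag~\cite{MS}, and for $p=\infty$ see Bourgain--Li~\cite{BL}. Muckenhoupt weights were treated by Cruz-Uribe--Naibo~\cite{CN}, and by Brummer--Naibo~\cite{BN} with $fg$ replaced by
\[
T_\sigma(f,g)(x)=\int_{\rtn}\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta .
\]

Naibo--Thomson~\cite{NT} proved Leibniz-type rules for Coifman--Meyer multipliers $\sigma$ of any order in Triebel--Lizorkin and Besov spaces with $A_\infty$ weights. Their proof expands $\sigma$ in Fourier series, following Coifman--Meyer~\cite{CM}, which gives a series of model operators indexed by $\ent^n\times\ent^n$. Each model operator is handled with a weighted Nikol'skij representation theorem, and the growth of the bounds in the indices is controlled by a maximal estimate from Yamazaki~\cite{Y}. The weighted Fefferman--Stein inequality (\cite{FS}, Andersen--John~\cite{AJ}) enters both steps.

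Later work has widened the setting; see Yang--Liu--Wu~\cite{YLW} for further classes of multipliers and Hale--Naibo~\cite{HN} for quasi-Banach function spaces. Bui~\cite{B} treats bilinear spectral multipliers on spaces of homogeneous type, and Bui--Han--Mukherjee~\cite{BHM} treat products in the Dunkl setting. The tools of these last two papers include dyadic cubes, Peetre maximal functions and the Fefferman--Stein inequality.

The aim of this note is to prove the main theorem of \cite{NT}, and its inhomogeneous version, by a direct argument. If $F$ has frequencies of size $2^j$ and $G$ has frequencies of size at most $2^j$, we write the $k$th Littlewood--Paley piece of $T_\sigma(F,G)$ as
\[
\iint K(y,z)\,F(x-y)\,G(x-y-z)\,dz\,dy ,
\]
where $K$ is a bump of width $2^{-k}$ in $y$ and $2^{-j}$ in $z$. The whole integrand is band-limited, so Nikol'skij's inequality bounds the integral by a mixed $L^r$--$L^\rho$ quasi-norm of the integrand for any $0<r,\rho\le1$. This gives a pointwise estimate (Lemma~\ref{lem:key}) in which $F$ appears without a maximal function. Only one vector-valued inequality is then needed. It concerns linear averages and follows from the scalar maximal theorem by duality. All series converge pointwise, so convergence in the function spaces never has to be discussed.

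The ingredients have precedents. Applying Nikol'skij's inequality to a kernel times a band-limited function is a device from the linear theory; see Marschall~\cite{Ma} and Johnsen~\cite[Section 2]{J}. A kernel bound of the same shape as \eqref{eq:kernel} appears in \cite[Section 2.2]{B}. The telescoping sum \eqref{eq:telescope} is the usual paraproduct decomposition in the form used by Meyer~\cite{Me}. Lemma~\ref{lem:vector} is a known special case of the weighted Fefferman--Stein inequality, and its proof adapts the duality argument of Stein~\cite[Chapter IV]{S}. Our contribution is to combine these into the bilinear estimate of Lemma~\ref{lem:key}, which replaces the series expansion, the translation estimates and the representation theorem at once.

Section~\ref{sec:results} states the theorems. Section~\ref{sec:prelim} contains the definitions and three lemmas, and Section~\ref{sec:proofs} deduces the theorems from them.

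\section{Main results}\label{sec:results}

We write $\sw$ for the Schwartz class and $\swz$ for the subspace of functions all of whose moments vanish. The weights and function spaces are defined in Section~\ref{sec:prelim}.

\subsection{Weighted Leibniz-type rules for Coifman--Meyer multiplier operators}
A function $\sigma$, smooth on $\rtn\setminus\{0\}$, is a Coifman--Meyer multiplier of order $m\in\re$ if, for all multi-indices $\alpha$ and $\beta$,
\begin{equation}\label{eq:CM}
|\partial_\xi^\alpha\partial_\eta^\beta\sigma(\xi,\eta)|\le C_{\alpha,\beta}(|\xi|+|\eta|)^{m-|\alpha|-|\beta|}\quad\forall(\xi,\eta)\ne(0,0).
\end{equation}
For $w\in A_\infty$ and $0<p,q\le\infty$ put $\tau_w=\inf\{\tau>1:w\in A_\tau\}$ and
\[
\tau_{p,q}(w)=n\Big(\frac1{\min(p/\tau_w,q,1)}-1\Big),\qquad \tau_p(w)=n\Big(\frac1{\min(p/\tau_w,1)}-1\Big).
\]
In both theorems below, $0<q\le\infty$, and the exponents $0<p,p_1,\dots,p_4\le\infty$ and weights $w,w_1,\dots,w_4\in A_\infty$ satisfy
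\begin{equation}\label{eq:holder}
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4},\qquad w=w_1^{p/p_1}w_2^{p/p_2}=w_3^{p/p_3}w_4^{p/p_4}.
\end{equation}
The weights play no role when $p=\infty$. A Hardy space with exponent $\infty$ is to be read as $L^\infty$.

\begin{theorem}\label{thm:hom}
Let $\sigma$ be a Coifman--Meyer multiplier of order $m\in\re$ and assume \eqref{eq:holder}. If $p_1,p_4<\infty$ and $s>\tau_{p,q}(w)$, then for all $f,g\in\swz$,
\begin{equation}\label{eq:F}
\norm{T_\sigma(f,g)}{\dot F^s_{p,q}(w)}\lesssim\norm{f}{\dot F^{s+m}_{p_1,q}(w_1)}\norm{g}{H^{p_2}(w_2)}+\norm{f}{H^{p_3}(w_3)}\norm{g}{\dot F^{s+m}_{p_4,q}(w_4)}.
\end{equation}
If $s>\tau_p(w)$, with no finiteness condition on the exponents, then for all $f,g\in\swz$,
\begin{equation}\label{eq:B}
\norm{T_\sigma(f,g)}{\dot B^s_{p,q}(w)}\lesssim\norm{f}{\dot B^{s+m}_{p_1,q}(w_1)}\norm{g}{H^{p_2}(w_2)}+\norm{f}{H^{p_3}(w_3)}\norm{g}{\dot B^{s+m}_{p_4,q}(w_4)}.
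\end{equation}
\end{theorem}

\begin{remark}
The formulation with four weights is taken from \cite{B}. It contains every assertion of \cite[Theorem 2.1]{NT}:
\begin{itemize}
\item The two principal estimates are the case $(p_3,w_3)=(p_1,w_1)$, $(p_4,w_4)=(p_2,w_2)$. The condition $w\in A_\infty$ is automatic, since by H\"older's inequality each class $A_\tau$ is closed under weighted geometric means.
\item The statement about different pairs of exponents is the case in which all the weights coincide.
\item The estimate with $L^\infty$ norms is the case of \eqref{eq:F} in which all the weights coincide, $p_1=p_4=p$ and $p_2=p_3=\infty$.
\end{itemize}
As explained in \cite{NT}, the choice $\sigma\equiv1$, $q=2$ leads to \eqref{eq:KP} in weighted Hardy spaces.
\end{remark}

\subsection{Weighted Leibniz-type rules for inhomogeneous multipliers}
A function $\sigma\in C^\infty(\rtn)$ is an inhomogeneous Coifman--Meyer multiplier of order $m$ if \eqref{eq:CM} holds with $1+|\xi|+|\eta|$ in place of $|\xi|+|\eta|$. The next result contains \cite[Theorem 2.5]{NT}.

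\begin{theorem}\label{thm:inh}
Let $\sigma$ be an inhomogeneous Coifman--Meyer multiplier of order $m\in\re$. Under the same conditions on the parameters, \eqref{eq:F} and \eqref{eq:B} hold for all $f,g\in\sw$ with $\dot F$, $\dot B$ and $H$ replaced by $F$, $B$ and $h$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

We use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$. Implicit constants may depend on $n$, $\sigma$, the exponents, the weights and the fixed cutoff functions, but never on the functions being estimated, the point $x$ or the dyadic indices.

Let $1<P<\infty$ and let $P'$ be the conjugate exponent. A weight $w$ belongs to $A_P$ if
\[
\sup_B\Big(\frac1{|B|}\int_Bw\Big)\Big(\frac1{|B|}\int_Bw^{1-P'}\Big)^{P-1}<\infty,
\]
where $B$ ranges over balls. These classes increase with $P$, and their union is $A_\infty$. Thus $w\in A_{p/r}$ whenever $0<r<p/\tau_w<\infty$. The definition also shows that $w\in A_P$ implies $w^{1-P'}\in A_{P'}$.

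Let $\M$ be the Hardy--Littlewood maximal operator and $\M_\rho u=(\M|u|^\rho)^{1/\rho}$. Muckenhoupt's theorem \cite{Mu} states that \emph{$\M$ is bounded on $L^P(w)$ if $1<P<\infty$ and $w\in A_P$}. Hence, for $w\in A_\infty$,
\begin{equation}\label{eq:muck}
\norm{\M_\rho u}{L^p(w)}\lesssim\norm{u}{L^p(w)}\quad\text{if }0<\rho<p/\tau_w ;
\end{equation}
this is trivial for $p=\infty$, where $L^\infty(w)=L^\infty$. For $k\in\ent$ and $u\ge0$ set
\[
\theta_k(x)=2^{kn}(1+2^k|x|)^{-n-1},\qquad E_ku=\theta_k*u .
\]
Splitting the convolution into dyadic annuli gives $E_ku\lesssim\M u$.

\subsection{Weighted Triebel--Lizorkin, Besov and Hardy spaces}
Fix $\varphi\in\sw$ such that $\widehat\varphi$ equals $1$ near $\{|\xi|\le1\}$ and is supported in $\{|\xi|<2\}$. Put $\widehat\psi(\xi)=\widehat\varphi(\xi)-\widehat\varphi(2\xi)$, which is supported in $\{1/2<|\xi|<2\}$. Let $S_j$ and $\Delta_j=S_j-S_{j-1}$ be the Fourier multipliers with symbols $\widehat\varphi(2^{-j}\xi)$ and $\widehat\psi(2^{-j}\xi)$. The homogeneous spaces are defined by
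\begin{gather*}
\norm{f}{\dot F^s_{p,q}(w)}=\norm{\{2^{js}\Delta_jf\}_{j\in\ent}}{L^p(w)(\ell^q)},\qquad
\norm{f}{\dot B^s_{p,q}(w)}=\norm{\{2^{js}\Delta_jf\}_{j\in\ent}}{\ell^q(L^p(w))},\\
\norm{f}{H^p(w)}=\Big\|\sup_{t>0}|t^{-n}\varphi(\cdot/t)*f|\Big\|_{L^p(w)},
\end{gather*}
with $p<\infty$ in the first and third cases. The spaces $F^s_{p,q}(w)$ and $B^s_{p,q}(w)$ are defined by the same formulas after redefining $S_j=0$ for $j<0$, so that $\Delta_0=S_0$ and $\Delta_j=0$ for $j<0$. For $h^p(w)$ the supremum is restricted to $0<t<1$. Other admissible choices of the auxiliary functions give equivalent quasi-norms (Qui~\cite{Q}). This fact is part of the definition of the spaces in \cite{NT}, and we use it only to fix the choice above.

\subsection{Two elementary inequalities}
The first is Nikol'skij's inequality, applied in each of two variables.

\begin{lemma}\label{lem:nik}
Let $0<r,\rho\le1$ and $R>0$. If $h\in\mathcal S(\rtn)$ and $\widehat h$ is supported in the ball of radius $R$ about the origin, then
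\[
\Big|\iint h(y,z)\,dz\,dy\Big|^r\lesssim R^{n(1-r)}\int\Big(R^{n(1-\rho)}\int|h(y,z)|^\rho\,dz\Big)^{r/\rho}dy .
\]
\end{lemma}

\begin{proof}
Let $B=\{\xi\in\rn:|\xi|\le R\}$. If $v\in\sw$ and $\supp\widehat v\subset B$, then $\norm{v}{L^\infty}\le|B|\norm{\widehat v}{L^\infty}\le|B|\norm{v}{L^1}$. Therefore $\norm{v}{L^1}\le(|B|\norm{v}{L^1})^{1-r}\int|v|^r$, that is,
\[
\norm{v}{L^1}^r\le|B|^{1-r}\int|v|^r .
\]
Apply this to $v=\int h(\cdot,z)\,dz$, whose Fourier transform is $\widehat h(\cdot,0)$. Then apply it, with $\rho$ in place of $r$, to $v=h(y,\cdot)$, whose Fourier transform is $\int\widehat h(\xi,\cdot)e^{2\pi iy\cdot\xi}\,d\xi$.
\end{proof}

\begin{lemma}\label{lem:vector}
Let $1<P<\infty$, $1<Q\le\infty$ and $w\in A_P$. For nonnegative measurable functions $u_k$,
\[
\norm{\{E_ku_k\}_k}{L^P(w)(\ell^Q)}\lesssim\norm{\{u_k\}_k}{L^P(w)(\ell^Q)} .
\]
\end{lemma}

\begin{proof}
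Let $U=\norm{\{u_k\}}{\ell^Q}$; we may assume $U\in L^P(w)$. If $Q=\infty$, use $E_ku_k\lesssim\M U$. Otherwise take $v_k\ge0$ such that $V=\norm{\{v_k\}}{\ell^{Q'}}$ has norm at most $1$ in $L^{P'}(w^{1-P'})$. Put $a_k=(u_k/U)^Q$ and $b_k=(v_k/V)^{Q'}$, with $0/0=0$. Then $\sum a_k\le1$ and $\sum b_k\le1$, and Young's inequality gives $u_k(y)v_k(x)\le U(y)V(x)(a_k(y)+b_k(x))$. Since $\theta_k$ is even,
\[
\sum_k\int v_k\,E_ku_k\le\sum_k\int\big(a_kU\,E_kV+b_kV\,E_kU\big)\lesssim\int\big(U\,\M V+V\,\M U\big)\lesssim\norm{U}{L^P(w)} .
\]
The last step uses H\"older's inequality and Muckenhoupt's theorem for $w$ and $w^{1-P'}$. Now take the supremum over $\{v_k\}$.
\end{proof}

\subsection{A pointwise estimate for Coifman--Meyer multiplier operators}

\begin{lemma}\label{lem:key}
Let $\sigma$ be a Coifman--Meyer multiplier of order $m$, let $0<r,\rho\le1$, and let $j\ge k-2$. If $F,G\in\sw$ satisfy $\supp\widehat F\subset\{2^{j-1}\le|\xi|\le2^{j+1}\}$ and $\supp\widehat G\subset\{|\eta|\le2^{j+1}\}$, then
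\[
|\Delta_kT_\sigma(F,G)|^r\lesssim2^{jmr}\,2^{(j-k)n(1-r)}\,E_k\big(|F\,\M_\rho G|^r\big)\quad\text{on }\rn .
\]
The same bound holds for $\Delta_kT_\sigma(G,F)$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\rtn\setminus\{0\})$ that equals $1$ for $1/2\le|(\xi,\eta)|\le3$ and vanishes for $|(\xi,\eta)|\ge4$. Put $\sigma_j=\sigma\,\chi(2^{-j}\cdot)$. Then $T_\sigma(F,G)=T_{\sigma_j}(F,G)$, and \eqref{eq:CM} gives $|\partial^\gamma\sigma_j|\lesssim2^{j(m-|\gamma|)}$ for each multi-index $\gamma$. Use $\zeta=\xi+\eta$ as a variable and define $K\in\mathcal S(\rtn)$ by
\[
\widehat K(\zeta,\eta)=\widehat\psi(2^{-k}\zeta)\,\sigma_j(\zeta-\eta,\eta).
\]
This function is supported where $|\zeta|\le2^{k+1}$ and $|\eta|\le2^{j+2}$. Since $2^{-j}\le4\cdot2^{-k}$, it satisfies $|\partial_\zeta^\alpha\partial_\eta^\beta\widehat K|\lesssim2^{jm}2^{-k|\alpha|}2^{-j|\beta|}$. Integration by parts bounds $|K(y,z)|$ by $C_N2^{jm}\,2^{kn}(1+2^k|y|)^{-N}\,2^{jn}(1+2^j|z|)^{-N}$ for every $N$. Taking $N\ge(n+1)/\min(r,\rho)$, we get
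\begin{equation}\label{eq:kernel}
|K(y,z)|\lesssim2^{jm}\big(2^{-kn(1-r)}\theta_k(y)\big)^{1/r}\big(2^{-jn(1-\rho)}\theta_j(z)\big)^{1/\rho}.
\end{equation}

Fix $x$ and let $h(y,z)=K(y,z)F(x-y)G(x-y-z)$, a Schwartz function on $\rtn$. Fourier inversion for $F$ and $G$ gives
\[
\iint h(y,z)\,dz\,dy=\iint\widehat K(\xi+\eta,\eta)\widehat F(\xi)\widehat G(\eta)e^{2\pi ix\cdot(\xi+\eta)}\,d\xi\,d\eta=\Delta_kT_\sigma(F,G)(x).
\]
As a function of $(y,z)$, the product $F(x-y)G(x-y-z)$ has frequencies $-(\xi+\eta,\eta)$ with $|\xi|,|\eta|\le2^{j+1}$. In view of the support of $\widehat K$ and $k\le j+2$, it follows that $\widehat h$ is supported in the ball of radius $2^{j+5}$. Lemma~\ref{lem:nik} and \eqref{eq:kernel} now yield
\[
|\Delta_kT_\sigma(F,G)(x)|^r\lesssim2^{jmr}2^{(j-k)n(1-r)}\int\theta_k(y)\,|F(x-y)|^r\big(E_j(|G|^\rho)(x-y)\big)^{r/\rho}dy .
\]
Since $E_j(|G|^\rho)\lesssim(\M_\rho G)^\rho$, this is the first assertion. For the second, replace $\sigma(\xi,\eta)$ by $\sigma(\eta,\xi)$.
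\end{proof}

\section{Proofs of Theorems~\ref{thm:hom} and~\ref{thm:inh}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Choose $0<r<\min(1,p/\tau_w,q)$ in the case of \eqref{eq:F}, and $0<r<\min(1,p/\tau_w)$ in the case of \eqref{eq:B}, so that
\[
\delta:=sr-n(1-r)>0 .
\]
The hypothesis on $s$ says exactly that this is possible. Choose also $0<\rho<\min(1,p_2/\tau_{w_2},p_3/\tau_{w_3})$ and set
\[
f^*=\M_\rho\big(\sup_j|S_jf|\big),\quad g^*=\M_\rho\big(\sup_j|S_jg|\big),\quad u_j=2^{j(s+m)}\big(|\Delta_jf|\,g^*+f^*\,|\Delta_jg|\big).
\]

Since $f,g\in\swz$, the function $\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)$ is integrable. By dominated convergence, $\Delta_kT_\sigma(S_jf,S_jg)\to\Delta_kT_\sigma(f,g)$ pointwise as $j\to\infty$. Moreover $\Delta_kT_\sigma(S_{k-3}f,S_{k-3}g)=0$, because $|\xi+\eta|\le2^{k-1}$ for the frequencies involved. Telescoping, we obtain
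\begin{equation}\label{eq:telescope}
\Delta_kT_\sigma(f,g)=\sum_{j\ge k-2}\big(\Delta_kT_\sigma(\Delta_jf,S_jg)+\Delta_kT_\sigma(S_{j-1}f,\Delta_jg)\big).
\end{equation}
Take $r$th powers, use the subadditivity of $t\mapsto t^r$, and apply Lemma~\ref{lem:key} to each term. With $j=k+l$, this gives
\begin{equation}\label{eq:pointwise}
|2^{ks}\Delta_kT_\sigma(f,g)|^r\lesssim\sum_{l\ge-2}2^{-l\delta}E_k(u_{k+l}^r)\quad\forall k\in\ent .
\end{equation}

Put $P=p/r$ and $Q=q/r$, so that $P>1$ and, if $p<\infty$, $w\in A_P$. Let
\begin{alignat*}{3}
X&=L^p(w)(\ell^q),&\qquad Y&=L^P(w)(\ell^Q)&\qquad&\text{in the case of \eqref{eq:F}},\\
X&=\ell^q(L^p(w)),&\qquad Y&=\ell^Q(L^P(w))&\qquad&\text{in the case of \eqref{eq:B}}.
\end{alignat*}
The map $\{v_k\}\mapsto\{E_kv_k\}$ is bounded on $Y$. In the first case $Q>1$ and this is Lemma~\ref{lem:vector}; in the second it follows from $E_kv_k\lesssim\M v_k$ and \eqref{eq:muck}. In both cases $\norm{\cdot}{Y}$ is invariant under shifts of the index, $\norm{\cdot}{Y}^{\min(1,Q)}$ is countably subadditive, and $\norm{\{|v_k|^r\}}{Y}=\norm{\{v_k\}}{X}^r$. Taking the quasi-norm of $Y$ in \eqref{eq:pointwise} and summing the geometric series in $l$, we find
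\begin{equation}\label{eq:oneweight}
\begin{aligned}
\norm{\{2^{ks}\Delta_kT_\sigma(f,g)\}}{X}&\lesssim\norm{\{u_j\}}{X}\\
&\lesssim\norm{\{2^{j(s+m)}\Delta_jf\}\,g^*}{X}+\norm{f^*\{2^{j(s+m)}\Delta_jg\}}{X}.
\end{aligned}
\end{equation}

The left-hand side of \eqref{eq:oneweight} is that of \eqref{eq:F} or \eqref{eq:B}. By \eqref{eq:holder} and H\"older's inequality, the first term on the right is at most
\[
\norm{f}{\dot F^{s+m}_{p_1,q}(w_1)}\norm{g^*}{L^{p_2}(w_2)}\quad\text{or}\quad\norm{f}{\dot B^{s+m}_{p_1,q}(w_1)}\norm{g^*}{L^{p_2}(w_2)},
\]
respectively. Finally, \eqref{eq:muck} gives
\[
\norm{g^*}{L^{p_2}(w_2)}\lesssim\big\|\sup_j|S_jg|\big\|_{L^{p_2}(w_2)}\lesssim\norm{g}{H^{p_2}(w_2)} .
\]
The last inequality is immediate from the definition if $p_2<\infty$, and from $|S_jg|\le\norm{\varphi}{L^1}\norm{g}{L^\infty}$ if $p_2=\infty$. The second term in \eqref{eq:oneweight} is estimated in the same way, using $(p_3,w_3)$ for $f^*$ and $(p_4,w_4)$ for $g$.
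\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inh}]
Use the convention $S_j=0$ for $j<0$, so that only indices $j,k\ge0$ contribute. The function $\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)$ is integrable for all $f,g\in\sw$. The identity \eqref{eq:telescope} remains valid, because for $k\le2$ we now have $S_{k-3}=0$.

The proof of Lemma~\ref{lem:key} applies as it stands when $j,k\ge1$, since $1+|\xi|+|\eta|$ is comparable to $2^j$ on the support of $\chi(2^{-j}\cdot)$. If $k=0$, replace $\widehat\psi$ by $\widehat\varphi$; only its smoothness and its support in $\{|\zeta|\le2\}$ were used. If $j=0$, then $\widehat F$ is merely supported in $\{|\xi|\le2\}$. In that case take $\chi\in C_c^\infty(\rtn)$ equal to $1$ on the whole ball of radius $3$ and zero outside the ball of radius $4$. The bounds on $\sigma_0$ still hold, as $\sigma$ is smooth at the origin.

Thus \eqref{eq:pointwise} and \eqref{eq:oneweight} hold. Since $\sup_{j\ge0}|S_jg|\le\sup_{0<t<1}|t^{-n}\varphi(\cdot/t)*g|$ by continuity in $t$, and likewise for $f$, the proof ends as before with local Hardy spaces in place of Hardy spaces.
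\end{proof}

\begin{remark}
In Theorem~\ref{thm:hom}, the assumption $f,g\in\swz$ served only to make $\sigma(\xi,\eta)\widehat f(\xi)\widehat g(\eta)$ integrable. If $m>-2n$, the estimates therefore hold for all $f,g\in\sw$ for which their right-hand sides are finite. This covers the case $m\ge0$ noted in \cite[Remark 2.1]{NT}.
\end{remark}

\begin{remark}
The estimate \eqref{eq:oneweight} involves only the exponent $p$ and the weight $w$, and it holds for every $0<\rho\le1$. The factorizations \eqref{eq:holder} enter only in the final step, where no maximal inequality is needed for $w_1$ or $w_4$. Only finitely many of the bounds \eqref{eq:CM} are used; we have not tried to minimize their number.
\end{remark}

\end{document}
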